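\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Op}{O_\prec}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\tod}{\overset{\mathcal{D}}{\to}}

\title{The minimax power of tests for Gaussianity in Hilbert spaces\\ and the price of affine invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ independent copies of a random element of a Hilbert space of dimension $d\le\infty$ and test for Gaussianity, knowing nothing about the mean and the covariance operator. For $d/n\to\gamma\in(0,\infty]$ we determine the asymptotic minimax power, including constants, against a nonparametric class of alternatives with excess kurtosis at least $\eta$. The critical order of $\eta$ is $n^{-3/2}$, in contrast to $n^{-1/2}$ in fixed dimension. If $n^{3/2}\eta\to\theta$, the minimax power at level $\alpha$ tends to $\Phi(\theta\{1-(1-\gamma)_+^3\}/\sqrt{72}-z_\alpha)$. It is attained by a test that has exact level for each $n$ and is computed from one QR decomposition. Although the problem is affine invariant, all affine invariant tests are strictly suboptimal for every $\gamma$, and we find their exact loss. For unknown mixtures of $d$ independent components with common excess kurtosis $\kappa\ne0$, the least sample size that guarantees power $\beta$ is asymptotic to $\{\sqrt{72}\,(z_\alpha+\Phi^{-1}(\beta))\,d/|\kappa|\}^{2/3}$.
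\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of tests for multivariate normality is built on affine invariance, see the surveys \cite{He02} and \cite{EH20}. Invariance removes the unknown mean and covariance matrix, and it leads to optimality results. For instance, Mardia's kurtosis \cite{Ma70} yields a locally best invariant test against outliers \cite{SM82}. When the dimension reaches the sample size, however, every affine invariant statistic is almost surely constant.

Henze and Jim\'enez-Gamero \cite{HJ21} identified this as a basic obstacle to testing functional data for Gaussianity. They gave up invariance and calibrated a statistic based on the characteristic functional by the bootstrap. Other procedures for Hilbert spaces use random projections \cite{CBFM07}, principal component scores \cite{GHHK18} or kernel embeddings \cite{KC19}, and \cite{GW26} treats incomplete data. In growing finite dimension, Chen and Xia \cite{CX23} proved the validity of a nearest neighbour test. Bing and Latremouille \cite{BL25} obtained consistency against several classes of alternatives, including elliptical and leptokurtic ones. They require a diverging effective rank, which excludes any fixed covariance operator. To our knowledge, no test has been shown to be optimal in any of these settings. Three questions thus remain. How small a deviation from Gaussianity can be detected if the covariance is unknown? What should replace affine invariance? Does affine invariance cost power where it is still available?

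We answer the second question for general classes of alternatives, and the other two for alternatives separated from Gaussianity by kurtosis. The replacement for affine invariance is invariance under \emph{triangular} maps. It makes a test distribution-free and loses no minimax power, for each $n$ and also in infinite dimension. If the excess kurtosis is $\theta n^{-3/2}$ and $g=\lim\min(d/n,1)>0$, the best power that can be guaranteed tends to
\[
\Phi\Big(\frac{\theta}{\sqrt{72}}\big\{3g(1-g)+g^3\big\}-z_\alpha\Big).
\]
Affine invariant tests lose exactly the term $g^3$. In infinite dimension it follows that a Student process with $\nu$ degrees of freedom can be told from all Gaussian processes, uniformly in the covariance operator, if and only if $\nu=o(n^{3/2})$. Likewise, the uniform law on an unknown parallelepiped in $\R^d$ can be told from all normal laws with a sample size of order $d^{2/3}$, but not of smaller order.

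That triangular procedures may beat fully invariant ones is an insight of Stein. The weights in our statistic turn out to be those of the minimax covariance estimator in \cite{JS61}. In fixed dimension, tests for normality that are invariant under subgroups of the affine group, including the triangular one, were studied in \cite{Sz88} and \cite{TMK06}. Our proofs draw on the Hunt--Stein theorem, Lindeberg's replacement method, the second moment method for likelihood ratios, and Chatterjee's second order Poincar\'e inequality \cite{Ch09}.

Section \ref{sec:mardia} rewrites Mardia's kurtosis in terms of leverages. Section \ref{sec:setting} defines the test and states the main theorem, and Section \ref{sec:red} contains the reduction by invariance. After some moment bounds in Section \ref{sec:mom}, we study the statistic under the hypothesis in Section \ref{sec:null} and under alternatives in Section \ref{sec:alt}. Section \ref{sec:env} shows that no test does better. Section \ref{sec:ic} deals with independent components, and Section \ref{sec:concl} discusses the scope of the results.

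We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product of tensors. If $K$ is a tensor of order $2r$ and the $A_j$ are matrices, then $K(A_1,\dots,A_r)=\langle K,A_1\otimes\dots\otimes A_r\rangle$. A random vector is standardized if it is centred and has unit covariance matrix. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$ for a fixed $\alpha\in(0,1)$. The letter $C$ denotes constants that may change from line to line. We write $\xi\prec a$ or $\xi=\Op(a)$ if, for all $q\ge1$ and $c>0$, we have $(\E|\xi|^q)^{1/q}\le n^ca$ for large $n$, uniformly in all indices and deterministic arguments. This relation is compatible with sums, products, conditional expectations and maxima over polynomially many indices.

\section{Mardia's kurtosis in $\R^k$ revisited}\label{sec:mardia}

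Let $x_1,\dots,x_n$ be independent and identically distributed (iid) vectors with a density on $\R^k$, where $k<n$. The centred $(n\times k)$ data matrix has a unique factorization $QR$, in which $Q$ has orthonormal columns and $R$ is upper triangular with positive diagonal. The matrix $QQ^\top$ is a maximal invariant under the affine group. The matrix $Q$ is a maximal invariant under the \emph{triangular group}, which consists of the maps $x\mapsto Ax+b$ with $A$ lower triangular and of positive diagonal.

Under normality, $Q$ is uniformly distributed on the orthonormal $k$-frames in $(1,\dots,1)^\perp$; see \cite{SI26} for a recent use of this type of fact. Under ${\rm N}_k(0,{\rm I}_k)$, Bartlett's decomposition states in addition that $Q$ and the entries of $R$ are independent, with $R_{ll}^2\sim\chi^2_{n-l}$ and $R_{ll'}\sim{\rm N}(0,1)$ for $l<l'$.

The leverage of $x_j$ in a regression on an intercept and the first $m$ coordinates, and its centred version, are
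\[
h_{jm}=\frac1n+\sum_{l\le m}Q_{jl}^2,\qquad u_{jm}=h_{jm}-\frac{m+1}{n}.
\]
Mardia's kurtosis equals $k^2+n\sum_ju_{jk}^2$. It thus uses only the last of $k$ nested leverages. We will see that the others carry information if $k$ is comparable to $n$.

\section{The setting and the test statistic}\label{sec:setting}

Let $\HH$ be a separable Hilbert space of dimension $d=d_n\le\infty$ with a fixed orthonormal basis. Let $X_1,\dots,X_n$ be iid copies of a square integrable random element $X$ of $\HH$ with mean $\mu$ and injective covariance operator $\mathcal C$. The hypothesis $H_0$ states that $X$ is Gaussian, with $\mu$ and $\mathcal C$ unspecified.

Let $\Gamma\sim{\rm N}(0,\mathcal C)$, and fix $c_0\ge1$. For $\eta>0$, the class $\cP_n(\eta)$ of alternatives consists of all laws with the following two properties.
\begin{itemize}
\item[(K)] Each bounded linear map $A$ from $\HH$ to a Euclidean space satisfies
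\[
\E\|A(X-\mu)\|^4-\E\|A\Gamma\|^4\ \ge\ \eta\,(\E\|A\Gamma\|^2)^2 .
\]
\item[(R)] Each standardized vector $x=A(X-\mu)$ of dimension at most $n$ satisfies the Poincar\'e inequality $\V f(x)\le c_0\log n\;\E\|\nabla f(x)\|^2$ for smooth $f$. If $x$ is one-dimensional, it has a density bounded by $c_0$.
\end{itemize}
Both conditions are affine invariant, and neither restricts $\mathcal C$. The regularity condition (R) holds for every log-concave law if $c_0$ is a large absolute constant \cite{Kl23}. Condition (K) covers two standard models for functional and high-dimensional data. For a scale mixture
\begin{equation}\label{mix}
X=\mu+(1+\delta)^{1/2}\,\Gamma,\qquad \E\delta=0,\quad \delta\text{ independent of }\Gamma,
\end{equation}
the left-hand side of (K) is $\E\delta^2\,\E\|A\Gamma\|^4$, so that (K) holds with $\eta=\E\delta^2$. If $Z$ has $d$ independent standardized components with $\E Z_l^4-3=\kappa>0$, the left-hand side for $X=Z$ is $\kappa\sum_l\|Ae_l\|^4\ge\kappa\|A\|_F^4/d$. Hence (K) holds with $\eta=\kappa/d$ for all invertible affine images of $Z$.

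To define the test, choose $k\le\min(d,n-1)$, and apply Section \ref{sec:mardia} to the vectors $x_j$ of the first $k$ coordinates of $X_j$. We use one of two systems of weights,
\[
a_l=\frac{n-1}{n}\quad\text{(Mardia weights)},\qquad a_l=\frac{n+k-2l}{n}\quad\text{(Stein weights)},\qquad l=1,\dots,k.
\]
Put $a_{k+1}=0$ and $\pi_m=a_m-a_{m+1}\ge0$. The test statistic is
\begin{equation}\label{stat}
T_n=\sum_{j=1}^nw_j^2,\qquad w_j=\sum_{m=1}^k\pi_mu_{jm}=\sum_{l=1}^ka_l\Big(Q_{jl}^2-\frac1n\Big).
\end{equation}
Under (R), the leverages need not be asymptotically normal. To catch such cases, let
\[
D_n=\sqrt n\max_{m:\,\pi_m>0}\Big|\sum_jw_ju_{jm}^2\Big|+\Big|n\sum_jw_j^4-3T_n^2\Big| .
\]
Put $T_n^*=T_n$ if $D_n\le n^{-1/4}$, and $T_n^*=\infty$ otherwise. The test $\Psi_n$ rejects $H_0$ if $T_n^*$ exceeds its upper $\alpha$-quantile under $H_0$, with randomization in case of equality. Being a function of $Q$, it has size exactly $\alpha$ for all $n$, $\mu$ and $\mathcal C$.

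If $k/n\to\rho$, a calculation with Riemann sums gives
\begin{equation}\label{v}
\sum_m\pi_m\frac mn\Big(1-\frac mn\Big)\to v,\qquad \frac1n\Big\{\sum_la_l^2-\frac{(\sum_la_l)^2}{n-1}\Big\}\to v,
\end{equation}
where $v$ equals, for Mardia and Stein weights respectively,
\[
v_{\rm M}(\rho)=\rho(1-\rho),\qquad v_{\rm S}(\rho)=\rho(1-\rho)+\frac{\rho^3}{3}=\frac{1-(1-\rho)^3}{3}.
\]
Let $\beta_n=\sup_\phi\inf_{P\in\cP_n(\eta_n)}\E_P\phi$, where $\phi$ runs through all tests of level $\alpha$ for $H_0$. Let $\beta_n^{\rm aff}$ be the same supremum over the tests that are invariant under bounded invertible affine maps. Our main result is proved in Sections \ref{sec:red}--\ref{sec:env}.

\begin{theorem}\label{main}
Suppose $n^{3/2}\eta_n\to\theta\in(0,\infty)$ and $d_n/n\to\gamma\in(0,\infty]$, where $d_n=\infty$ is allowed. With $g=\min(\gamma,1)$, we have
\[
\beta_n\to\Phi\Big(\frac{\theta\,v_{\rm S}(g)}{\sqrt8}-z_\alpha\Big),\qquad
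\beta_n^{\rm aff}\to\Phi\Big(\frac{\theta\,v_{\rm M}(g)}{\sqrt8}-z_\alpha\Big).
\]
If $\gamma<1$, these limits are attained by $\Psi_n$ with $k=d$ and Stein or Mardia weights, respectively. If $\gamma\ge1$, the first limit is attained by $\Psi_n$ with Stein weights if $k/n\to1$ sufficiently slowly.
\end{theorem}

For $\gamma\ge1$, the choice $k=\lfloor\rho n\rfloor$ with a fixed $\rho<1$ retains the fraction $1-(1-\rho)^3$ of the optimal shift, see Theorem \ref{thm:alt}.

\section{A reduction by triangular invariance}\label{sec:red}

The result of this section holds for each $n$ and is not tied to kurtosis.

\begin{theorem}\label{thm:red}
Let $k=\min(d,n-1)$. Let $\cP$ be a class of laws on $\HH$ under which the first $k$ coordinates have a density. Suppose that $\cP$ is closed under the maps $x\mapsto Ax+b$, where $A$ is bounded, injective and has dense range. Then, for each test $\phi$ of level $\alpha$, there is a test $\psi(Q)$ of level $\alpha$ with $\inf_{\cP}\E_P\psi\ge\inf_{\cP}\E_P\phi$.
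\end{theorem}

\noindent{\sc Proof.} We first remove the coordinates beyond the $k$th. Suppose $d>k$, so that $k=n-1$. Let $g_l$, $l>k$, be iid ${\rm N}_n(0,{\rm I}_n)$ vectors that are independent of the data. For $t\ge0$, define a random affine map $A_t$ on $\HH$ as follows. It leaves the vector $x$ of the first $k$ coordinates unchanged, and for $l>k$ it replaces the $l$th coordinate $X^{(l)}$ with
\[
2^{-l}\{(1,x^\top)g_l+tX^{(l)}\}.
\]
Almost surely, $A_t$ is bounded. For $t>0$, its linear part and the adjoint thereof are injective. Hence $A_t$ preserves both $H_0$ and $\cP$.

The $(n\times n)$-matrix $Y$ with rows $(1,x_j^\top)$ is almost surely invertible. The $l$th coordinates of $A_tX_1,\dots,A_tX_n$ form the vector $2^{-l}Y\{g_l+tY^{-1}(X^{(l)}_j)_{j\le n}\}$. Given the data, passing from $A_0$ to $A_t$ thus shifts the Gaussian sequence $(g_l)$ by a vector of norm at most $t\|Y^{-1}\|(\sum_j\|X_j\|^2)^{1/2}$. The effect of this shift in total variation tends to zero with $t$. Therefore the test
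\[
\psi_0(x_1,\dots,x_n)=\E[\phi(A_0X_1,\dots,A_0X_n)\mid X_1,\dots,X_n]
\]
satisfies $\E\psi_0=\lim_{t\downarrow0}\E\phi(A_tX_1,\dots,A_tX_n)$ under $H_0$ and under $\cP$. It has level $\alpha$, and its minimal power is at least that of $\phi$. If $d=k$, put $\psi_0=\phi$.

The triangular group on $\R^k$ is solvable and hence amenable. It preserves both families of $k$-dimensional marginals, and these are dominated. The Hunt--Stein theorem (\cite{BM81}; \cite[Theorems 8.5.1 and 6.5.1]{LR05}) provides an invariant test whose power at each law lies between the infimum and the supremum of the power of $\psi_0$ over the orbit of that law. This test is a function of $Q$. $\Box$

\section{Moment bounds}\label{sec:mom}

In Sections \ref{sec:mom}--\ref{sec:alt} we assume $k/n\to\rho\in(0,1)$. By triangular invariance, the $x_j$ may be taken to be standardized. We call $y=(1,x^\top)^\top$, with coordinates $0,\dots,k$, a \emph{regular row} if $x$ is standardized and satisfies (R). Then $\E yy^\top$ is the unit matrix. The Gaussian regular row is denoted by $y^\circ$.

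The Poincar\'e inequality tensorizes and implies its $L^q$-versions for $q\ge2$, see \cite{Mi09}. For a function $f$ of independent regular rows we thus have
\begin{equation}\label{P}
\|\nabla f\|\prec a\quad\Longrightarrow\quad f-\E f\prec a .
\end{equation}
In particular, deterministic vectors $b$ and symmetric matrices $A$ satisfy
\begin{equation}\label{quad}
b^\top y\prec\|b\|,\qquad y^\top Ay-\tr A\prec\|A\|_F .
\end{equation}

We call a deterministic linear map $\cT$ between Euclidean spaces \emph{thin} if $\|\cT\|\prec1$ and $\|\cT\|_F\prec\sqrt n$. If a random matrix $W$ satisfies $\langle W,A\rangle\prec a\|A\|_F$ for all deterministic $A$, then the singular value decomposition of $\cT$ and Minkowski's inequality give
\begin{equation}\label{thin}
\|\cT W\|_F\prec a\sqrt n\qquad\text{for each thin }\cT.
\end{equation}
Let $K_r$ be the $r$th cumulant tensor of a regular row $y$, so that $K_1=e_0$. Put $J=\E y^{\otimes4}-\E (y^\circ)^{\otimes4}$. The symmetric tensor $J$ is the sum of $K_4$ and four rearrangements of $e_0\otimes K_3$.

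\begin{proposition}\label{prop:cum}
\begin{itemize}
\item[(a)] For fixed $r\ge2$, each splitting of the indices of $K_r$ into two non-empty groups defines a thin map. Hence $J$ is thin as a map on matrices.
\item[(b)] Let $r\in\{3,4\}$, and let $A_1,\dots,A_r$ be symmetric with $\|A_j\|\le1$. The joint cumulant of the forms $y^\top A_jy$ equals $K_{2r}(A_1,\dots,A_r)+\Op(n^{(r-1)/2})$.
\item[(c)] If $A,A'$ are symmetric with norm at most one and $z$ is any regular row, then $J(Azz^\top A,A'zz^\top A')\prec n$.
\end{itemize}
\end{proposition}

\noindent{\sc Proof.} (a) We iterate the Poincar\'e inequality, a known device for polynomials (see, e.g., \cite{GS19}). Let $\varphi$ be the cumulant generating function of $x$, which is finite near $0$ by (R). Let $W_r$ be the $r$th derivative of $b\mapsto\exp(b^\top x-\varphi(b))$ at $0$. Then $W_0=1$ and $\E W_r=0$ for $r\ge1$. If $S$ is a symmetric tensor with slices $S_l$, we have $\partial_{x_l}\langle S,W_r\rangle=r\langle S_l,W_{r-1}\rangle$. By induction,
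\[
\E\langle S,W_r\rangle^2\le r!^2(c_0\log n)^r\|S\|_F^2.
\]
Hence $\E[W_r\otimes W_s]$, as a map between tensors of orders $r$ and $s$, has norm $\prec1$. Its generating function is $\exp\{\varphi(b+b')-\varphi(b)-\varphi(b')\}$. It is therefore a sum of tensor products of cumulants, taken over the partitions in which every block meets both groups of indices. One term is $K_{r+s}$, and the others have norm $\prec1$ by induction on $r+s$. This bounds the operator norm. A splitting that isolates one index has rank at most $k$, which bounds the Frobenius norm.

(b) By the formula of Leonov and Shiryaev \cite{LS59}, the joint cumulant is a sum over those partitions of the $2r$ indices whose blocks are connected by the $r$ matrices. A block of size $s$ carries $K_s$. The partition with one block gives the main term.

For any other partition, contract each block with the matrices, say $p$ in number, that have both indices in that block. Connectedness implies $s\ge2p+1$. By (a), the resulting tensor has Frobenius norm $\prec n^{e/2}$, where $e=p$ if $p\ge1$, $e=1$ if $p=0$ and $s\ge2$, and $e=0$ if $s=1$. The remaining matrices join different blocks and have norm at most one. By the Cauchy--Schwarz inequality, the term is bounded by the product of these Frobenius norms. Now $e\le s/2$, with equality only if $s=2$. Thus $\sum e\le r-1$, unless all blocks are pairs. In that case the term is the trace of a matrix of norm at most one, and it is bounded by $n\le n^{(r-1)/2}$.

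(c) The map $S\mapsto J(ASA)$ is thin. By \eqref{quad} and \eqref{thin} we obtain $\|J(Azz^\top A)\|_F\prec\sqrt n$, and likewise for $A'$. So the gradient in $z$ of the quantity in question is $\prec n$. By (a), $\E z^{\otimes4}$ is the sum of the three pairings of the unit matrix and a tensor of Frobenius norm $\prec\sqrt n$. The mean is therefore $J(A^2,A'^2)+2J(AA',AA')+\Op(n)\prec n$, and \eqref{P} completes the proof. $\Box$

\medskip
Next, let $Y$ be a matrix of $n'\in\{n-1,n\}$ independent regular rows $y_j^\top$, whose laws may differ. Let $\Pi_m$ be the projection onto the coordinates $0,\dots,m$, and let $G_m$ be the Moore--Penrose inverse of $\Pi_mY^\top Y\Pi_m$. The leverages are $h_{jm}=y_j^\top G_my_j$. As before, $u_{jm}=h_{jm}-(m+1)/n$ and $w_j=\sum_m\pi_mu_{jm}$. Notice that $\sum_jw_j$ is a bounded constant. Put
\[
\tau_m=1-\frac mn,\qquad \overline G_m=\frac{\Pi_m}{n-m},\qquad M_m=\sum_jw_j\,G_my_jy_j^\top G_m .
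\]

\begin{proposition}\label{prop:G}
Uniformly in $m\le k$ and in deterministic symmetric $A$ with $\|A\|_F=1$, we have:
\begin{itemize}
\item[(a)] $\|Y\|\prec\sqrt n$ and $\|G_m\|\prec n^{-1}$, and this also holds for $n'=n-2$;
\item[(b)] $(1+\tr G_m)^{-1}=\tau_m+\Op(n^{-1})$ and $u_{jm}\prec n^{-1/2}$;
\item[(c)] $\|\E G_m-\overline G_m\|\prec n^{-3/2}$ and $\langle G_m-\E G_m,A\rangle\prec n^{-3/2}$;
\item[(d)] $\|M_m\|\prec n^{-3/2}$, $\langle M_m,A\rangle\prec n^{-3/2}$ and $\langle M_m-\E M_m,A\rangle\prec n^{-2}$.
\end{itemize}
Consequently, each thin map $\cT$ satisfies
\begin{equation}\label{GM}
\|\cT(G_m-\overline G_m)\|_F\prec n^{-1},\qquad\|\cT M_m\|_F\prec n^{-3/2}.
\end{equation}
\end{proposition}

\noindent{\sc Proof.} (a) The matrix Rosenthal inequality \cite[Theorem A.1]{CGT12} bounds the $L^q$-norm of $\|Y^\top Y\|$ by $C_q\{n+\log n\,(\E\max_j\|y_j\|^{2q})^{1/q}\}$. This gives the first claim.

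Let $Z$ be the matrix with rows $x_j^\top$, let $Z_c$ be its centred version, and let $s$ be the least singular value of $Z_c$. Take $t\le1\le L$. If $\|Y\|\le L\sqrt n$ and $s\le t\sqrt n$, some point $b$ of a fixed $(t/L)$-net of the unit sphere satisfies $\|Zb\|\le L\sqrt n$ and $\|Z_cb\|\le2t\sqrt n$. These inequalities confine $Zb$ to a cylinder of volume at most $2L\sqrt n(Ct)^{n'-1}$. The net has at most $(3L/t)^k$ points, and the density of $Zb$ is at most $c_0^{n'}$. With $c=(1-\rho)/2$, we obtain for large $n$
\[
\PP(s\le t\sqrt n)\le\PP(\|Y\|>L\sqrt n)+(CLt^c)^n .
\]
The choice $L=t^{-c/2}$ yields $s^{-1}\prec n^{-1/2}$. Moreover, $\|Y(b_0,b^\top)^\top\|^2=n'(b_0+\overline x^\top b)^2+\|Z_cb\|^2$ and $\|\overline x\|\prec1$. Hence $\|G_m\|\le\|G_k\|\prec n^{-1}$.

By differentiating the inverse, we see from (a) that, with respect to Frobenius norms,
\begin{equation}\label{der}
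Y\mapsto G_m,\ \ Y\mapsto YG_m,\ \ Y\mapsto(u_{jm})_j\quad\text{have derivatives of norm}\quad\prec n^{-3/2},\ n^{-1},\ n^{-1/2},
\end{equation}
respectively. Here and below, \eqref{P} may be applied to polynomials in $Y$ and the $G_m$: regularize the inverses by a ridge, and remove it by dominated convergence. This proves the second part of (c), and in particular $\tr G_m-\E\tr G_m\prec n^{-1}$.

(b) We drop the index $m$ and write $G^{(j)}$ for $G$ computed without row $j$. By the Sherman--Morrison formula,
\begin{equation}\label{SM}
1-h_j=\frac1{1+y_j^\top G^{(j)}y_j},\qquad Gy_j=(1-h_j)G^{(j)}y_j,\qquad G^{(j)}-G=(1-h_j)G^{(j)}y_jy_j^\top G^{(j)}.
\end{equation}
The last matrix has rank one and norm $\prec n^{-1}$. By \eqref{quad} and a Taylor expansion, $1-h_j$ is the sum of $(1+\tr G)^{-1}$, a centred term $\Op(n^{-1/2})$ and a remainder $\Op(n^{-1})$. Take expectations, sum over $j$ and use $\sum_jh_j=m+1$. This gives $\E(1+\tr G)^{-1}=\tau+\Op(n^{-1})$, and both claims follow.

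(c) For unit vectors $b,b'$ in the range of $\Pi$, \eqref{SM} gives $b^\top b'=\sum_j(1-h_j)(b^\top y_j)(y_j^\top G^{(j)}b')$. Here $y_j^\top G^{(j)}b'\prec n^{-1}$ and $1-h_j=\tau+\Op(n^{-1/2})$. Also, $b^\top(G^{(j)}-G)b'\prec n^{-2}$. Taking expectations, we obtain $b^\top b'=(n-m)\,b^\top(\E G)b'+\Op(n^{-1/2})$.

(d) The first bound follows from $\|M\|\le\|G\|\max_j|w_j|$. Write $\langle M,A\rangle=\sum_jw_jc_j$, where $c_j=y_j^\top GAGy_j$. By \eqref{quad}, \eqref{SM} and (b),
\[
c_j=c+\Op(n^{-2}),\qquad\text{where } c=\tau^2\langle G^2,A\rangle\prec n^{-3/2}.
\]
Since $\sum_jw_j$ is bounded, the second bound follows. Since $\sum_jw_j$ is constant, the differential of $\langle M,A\rangle$ equals
\[
\sum_j(c_j-c)\,{\rm d}w_j+2\big\langle A,(YG)^\top\diag(w_j)\,{\rm d}(YG)\big\rangle .
\]
By \eqref{der} it has norm $\prec n^{-2}$, which gives the third bound.

Finally, (c) and (d) imply $\|\E G-\overline G\|_F\prec n^{-1}$ and $\|\E M\|_F\prec n^{-3/2}$. Together with \eqref{thin}, this proves \eqref{GM}. $\Box$

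\section{The limit null distribution of $T_n$}\label{sec:null}

In this section the $x_j$ are iid ${\rm N}_k(0,{\rm I}_k)$, and $\E_0$ denotes the corresponding expectation. Put
\[
V_n=\sqrt n\,(T_n-\E_0T_n),\qquad \cH(x)=(\|x\|^2-k-2)^2-2(k+2),\qquad F_n=n^{-3/2}\sum_{j=1}^n\cH(x_j).
\]
We have $\E_0\cH=0$ and $\E_0\cH^2=8k(k+2)$, and Lyapunov's theorem gives $F_n\tod{\rm N}(0,8\rho^2)$. The variable $F_n$ is the score that one would use if the mean and the covariance were known. The next result says that $V_n$ is all that remains of it after the reduction by invariance. Let $\mathcal G_n=\sigma(Q)$ for Stein weights and $\mathcal G_n=\sigma(QQ^\top)$ for Mardia weights.

\begin{theorem}\label{thm:null}
Under $H_0$ we have $V_n\tod{\rm N}(0,8v^2)$. Moreover, for each real $t$,
\begin{equation}\label{cond}
\E_0\big[{\rm e}^{{\rm i}t(F_n-V_n)}\,\big|\,\mathcal G_n\big]\to\exp\{-4(\rho^2-v^2)t^2\}\quad\text{in probability}.
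\end{equation}
\end{theorem}

\noindent{\sc Proof.} \emph{Step 1: the variance of $V_n$.} Let $N=n-1$, and let $A$ be the traceless part of the $(N\times N)$-matrix $\diag(a_1,\dots,a_k,0,\dots,0)$. By \eqref{v}, $\|A\|_F^2\sim nv$. Complete $Q$ to a uniformly distributed $N$-frame in $(1,\dots,1)^\perp$. Its rows are $\sqrt{N/n}\,s_j$, where $s_1,\dots,s_n$ are the unit vertices of a randomly rotated regular simplex. Then $T_n=(N/n)^2\sum_jf(s_j)$, where $f(s)=(s^\top As)^2$. On the unit sphere,
\[
\E f=\frac{2\|A\|_F^2}{N(N+2)},\qquad\E f^2=\frac{12\|A\|_F^4+48\tr A^4}{N(N+2)(N+4)(N+6)},
\]
so that $\V f\sim8v^2/n^2$. Decompose $f=\E f+f_2+f_4$ into spherical harmonics. Applying the Laplacian shows that $f_2(s)=4(s^\top A^2s-\|A\|_F^2/N)/(N+4)$. Hence $\E f_2^2=O(n^{-3})$. Also $\sum_jf_2(s_j)=0$, because $\sum_js_js_j^\top$ is a multiple of the unit matrix. For $i\ne j$, the correlation of $f_4(s_i)$ and $f_4(s_j)$ is the value of the Gegenbauer polynomial
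\[
\{(N+2)(N+4)t^4-6(N+2)t^2+3\}/(N^2-1)
\]
at $t=s_i^\top s_j=-1/N$, which is $O(n^{-2})$. It follows that $\V(V_n)\to8v^2$.

\emph{Step 2: centring.} For a matrix $Z$ with rows $z_j^\top$, let $F(Z)=n^{-3/2}\sum_j\cH(z_j)$ and $b_j=\|z_j\|^2-k-2$. Take $z_j=x_j-\overline x$. Then $b_j\prec\sqrt n$, $\sum_jb_j\prec n$ and $\|Z\|\prec\sqrt n$. Since $\overline x\sim{\rm N}_k(0,{\rm I}_k/n)$ is independent of $Z$, we have $\overline x^\top\sum_jb_jz_j\prec n$ and $\|x_j\|^2-\|z_j\|^2=2z_j^\top\overline x+\|\overline x\|^2\prec1$. Expanding the squares gives $F_n=F(Z)+\Op(n^{-1/2})$.

For Stein weights we use Bartlett's decomposition $Z=QR$. For Mardia weights we replace $Z$ with $QR$, where $R$ is now a standard Gaussian $(k\times N)$-matrix independent of $Q$. The replacement preserves the law of $ZZ^\top$, since in both cases this matrix is rotation invariant in $(1,\dots,1)^\perp$ and has Wishart eigenvalues. Both $F(Z)$ and $QQ^\top$ are functions of $ZZ^\top$. In either case it thus suffices to study $F=F(QR)$ given $Q$.

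\emph{Step 3: the conditional mean.} In both cases $W=RR^\top$ has mean $n\diag(a_l)$. Its entries on and above the diagonal are uncorrelated, with $\V W_{ll}=2na_l$ and $\V W_{ll'}=na_{l'}$ for $l<l'$. For a fixed vector $q$ we obtain
\[
\V(q^\top Wq)=2n\sum_{l,l'}a_{\max(l,l')}q_l^2q_{l'}^2=2n\sum_m\pi_m\Big(\sum_{l\le m}q_l^2\Big)^2 .
\]
Since $\sum_ju_{jm}=0$, it follows that
\[
\E\Big[\sum_jb_j^2\,\Big|\,Q\Big]=n^2T_n+2n\sum_m\pi_m\sum_ju_{jm}^2+\text{const}.
\]
The middle term is $\prec n$, and $\E F\prec n^{-1/2}$ by Step 2. Hence $\E[F|Q]=V_n+\Op(n^{-1/2})$.

\emph{Step 4: the conditional law.} The gradient $\nabla F(Z)=4n^{-3/2}\diag(b_j)Z$ has operator norm $\prec n^{-1/2}$ and Frobenius norm $\prec1$. The Hessian is block diagonal with blocks $n^{-3/2}(4b_j{\rm I}+8z_jz_j^\top)$, so that $\|\nabla^2F\|\prec n^{-1/2}$.

Let $\sigma^2(Q)=\V(F|Q)$. Steps 1--3 give $\E\sigma^2(Q)\to8(\rho^2-v^2)$, which is positive. Rotate $Q$ within $(1,\dots,1)^\perp$ in the direction of a skew-symmetric matrix $S$ with $\|S\|_F=1$. The derivative of $\sigma^2$ is $2\,{\rm Cov}(F,\langle\nabla F,SQR\rangle\,|\,Q)$. The gradient in $R$ of $\langle\nabla F,SQR\rangle$ is bounded, independently of $S$, by $\|\nabla^2F\|\,\|Z\|+\|\nabla F\|\prec1$. The Poincar\'e inequality for $R$ thus yields $\|\nabla\sigma^2\|_F\prec1$. The group $SO(N)$ has Poincar\'e constant $O(1/n)$, see \cite[Chapter 5]{Me19}. Therefore $\sigma^2(Q)\to8(\rho^2-v^2)$ in probability.

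The second order Poincar\'e inequality \cite{Ch09,NPR09} states the following. Let $F$ be a function of a standard Gaussian vector with two weak derivatives in $L^4$ and variance $\sigma^2$. Then the total variation distance between $F$ and the normal law with the same mean and variance is at most $C\sigma^{-2}(\E\|\nabla^2F\|^4\,\E\|\nabla F\|_F^4)^{1/4}$. We apply this conditionally on $Q$, noting that $R\mapsto QR$ is an isometry. In Bartlett's decomposition we write $R_{ll}$ as the norm of a Gaussian vector of dimension $n-l\ge n-k$. This adds at most $\|\nabla F\|_F\max_lR_{ll}^{-1}\prec n^{-1/2}$ to the norm of the Hessian. So the bound tends to zero in probability, and \eqref{cond} follows.

Finally, \eqref{cond} gives $\E_0{\rm e}^{{\rm i}tF_n}=\E_0{\rm e}^{{\rm i}tV_n}\exp\{-4(\rho^2-v^2)t^2\}+o(1)$. Since the left-hand side tends to $\exp(-4\rho^2t^2)$, we obtain the limit law of $V_n$. $\Box$

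\section{The limit distribution of $T_n$ under alternatives}\label{sec:alt}

The laws in $\cP_n(\eta_n)$ need not be contiguous to $H_0$, and so Le Cam's third lemma is not available. We replace the observations with Gaussian ones, one at a time.

\begin{theorem}\label{thm:alt}
Let $k/n\to\rho\in(0,1)$, $n^{3/2}\eta_n\to\theta\in(0,\infty)$ and $P_n\in\cP_n(\eta_n)$. Each subsequence has a further subsequence along which one of the following holds under $P_n$:
\begin{itemize}
\item[(i)] $\PP(D_n>n^{-1/4})\to1$;
\item[(ii)] $V_n\to\infty$ in probability;
\item[(iii)] $V_n-\lambda_n\tod{\rm N}(0,8v^2)$ for constants $\lambda_n$ with $\liminf\lambda_n\ge\theta v^2$.
\end{itemize}
Under $H_0$ we have $\PP(D_n>n^{-1/4})\to0$. Consequently,
\[
\liminf_{n\to\infty}\ \inf_{P\in\cP_n(\eta_n)}\E_P\Psi_n\ \ge\ \Phi\Big(\frac{\theta v}{\sqrt8}-z_\alpha\Big).
\]
\end{theorem}

\noindent{\sc Proof.} \emph{Step 1: the influence of one row.} Fix $i\le n$. Let the rows $j<i$ follow $P_n$, and let the rows $j>i$ be Gaussian. Form $G_m$, $w_j$ and $M_m$ from these $n-1$ rows. The $i$th row $y$ either follows $P_n$ or is Gaussian. We write $\E'$ for integration over $y$ alone. For a function $f$ of $y$, let $\DD f$ be the value of $\E'f$ in the first case minus its value in the second. The tensors $K_r$ and $J$ refer to $P_n$. Put
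\begin{gather*}
q_m=y^\top G_my,\qquad\varepsilon_m=q_m-\tr G_m,\qquad U_{mm'}=\sum_{j\ne i}(y_j^\top G_my)^2(y_j^\top G_{m'}y)^2,\\
B=\sum_m\pi_m\tau_m^2G_m,\qquad \xi=y^\top By-\tr B,\qquad M=-2\sum_m\pi_m\tau_mM_m,\qquad\zeta=y^\top My-\tr M .
\end{gather*}
Define $\overline B$ like $B$, with $\overline G_m$ in place of $G_m$. By \eqref{quad} and Proposition \ref{prop:G},
\[
\varepsilon_m,\ \xi\prec n^{-1/2},\qquad \zeta,\ \ y^\top M_my,\ \ U_{mm'}\prec n^{-1}.
\]
Inserting $y$ lowers $h_{jm}$ by $(y_j^\top G_my)^2/(1+q_m)$. The statistic \eqref{stat} of the full sample is therefore
\begin{equation}\label{T}
T=\sum_{j\ne i}w_j^2+w^2-2\sum_m\frac{\pi_m\,y^\top M_my}{1+q_m}+\sum_{m,m'}\frac{\pi_m\pi_{m'}U_{mm'}}{(1+q_m)(1+q_{m'})},
\end{equation}
where $w=\sum_m\pi_m\{1-(m+1)/n-(1+q_m)^{-1}\}$. Proposition \ref{prop:G}(b) gives
\[
(1+q_m)^{-1}=(1+\tr G_m)^{-1}-\tau_m^2\varepsilon_m+\tau_m^3\varepsilon_m^2+\Op(n^{-3/2}).
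\]
Hence, with some $\omega\prec n^{-1}$ that does not depend on $y$,
\begin{align}
w^2&=\xi^2+2\omega\xi-2\xi\sum_m\pi_m\tau_m^3\varepsilon_m^2+\Op(n^{-2}),\label{e1}\\
\frac{y^\top M_my}{1+q_m}&=y^\top M_my\,(\tau_m-\tau_m^2\varepsilon_m)+\Op(n^{-2}),\label{e2}\\
\frac{U_{mm'}}{(1+q_m)(1+q_{m'})}&=\tau_m\tau_{m'}U_{mm'}\,(1-\tau_m\varepsilon_m-\tau_{m'}\varepsilon_{m'})+\Op(n^{-2}).\label{e3}
\end{align}
The gradient of $U_{mm'}$ in $y$ has the form $G_mY^\top c+G_{m'}Y^\top c'$, where the entries of $c$ and $c'$ are $\prec n^{-3/2}$. By \eqref{P}, $U_{mm'}-\E'U_{mm'}\prec n^{-3/2}$, and thus $\E'[U_{mm'}\varepsilon_m]\prec n^{-2}$. Furthermore,
\[
\DD U_{mm'}=\sum_{j\ne i}J(G_my_jy_j^\top G_m,\,G_{m'}y_jy_j^\top G_{m'})\prec n^{-2},
\]
because each summand is $\prec n^{-3}$ by \eqref{SM} and Proposition \ref{prop:cum}(c). It follows that
\begin{equation}\label{Delta}
T=T^\flat+\Delta,\qquad\Delta=\xi^2+\zeta+\Op(n^{-3/2})\prec n^{-1},
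\end{equation}
where $T^\flat$ is a function of the other rows that is the same for both laws of $y$.

\emph{Step 2: two moments of $\Delta$.} Define $\Lambda_i=\E K_4(B,B)$, $\Lambda=K_4(\overline B,\overline B)$ and
\[
r_n=n^{3/2}\max_{m:\,\pi_m>0}\tau_m^4|K_6(\overline B,\overline G_m,\overline G_m)|+n^2|K_8(\overline B,\overline B,\overline B,\overline B)| .
\]
Proposition \ref{prop:cum}(a) and \eqref{GM} give $r_n\prec1$ and $\Lambda_i-\Lambda\prec n^{-3/2}$. Next, apply Proposition \ref{prop:cum}(b), and then \eqref{GM} in one argument at a time. If $y$ follows $P_n$, this yields
\begin{equation}\label{cums}
\begin{aligned}
\E'\xi\varepsilon_m^2&=K_6(\overline B,\overline G_m,\overline G_m)+\Op(n^{-2}),\\
\E'\xi^4-3(\E'\xi^2)^2&=K_8(\overline B,\overline B,\overline B,\overline B)+\Op(n^{-5/2}),\\
\E'\xi^2\zeta&=\Op(n^{-5/2}).
\end{aligned}
\end{equation}
For Gaussian $y$ the same relations hold without the terms $K_6$ and $K_8$.

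We now turn to $\DD\xi^2=J(B,B)=K_4(B,B)+4(K_3B)^\top Be_0$, where $K_3$ is read as a map from matrices to vectors. By \eqref{GM}, $\{K_3(B-\overline B)\}^\top Be_0\prec n^{-2}$. The deterministic vector $K_3\overline B$ has norm $\prec n^{-1/2}$ and is orthogonal to $\overline Be_0$. Hence $(K_3\overline B)^\top Be_0\prec n^{-2}$ by Proposition \ref{prop:G}(c). By \eqref{der}, the gradient of $K_4(B,B)$ is $\prec n^{-2}$. Altogether,
\[
\DD\xi^2=\Lambda_i+\Op(n^{-2}).
\]
By \eqref{GM} we also have $\DD(\varepsilon_m\,y^\top M_my)=J(M_m,G_m)\prec n^{-2}$ and $\DD\zeta^2=J(M,M)\prec n^{-5/2}$. Since $\DD$ vanishes on quadratic forms in $y$, displays \eqref{T}--\eqref{cums} give
\begin{equation}\label{two}
\DD\Delta=\Lambda_i+\Op(n^{-2}+r_nn^{-3/2}),\qquad\DD\Delta^2\prec n^{-5/2}+n^{-1}|\Lambda_i|+r_nn^{-2}.
\end{equation}
Condition (K) enters only at the following point. Let $B'$ be the block of $B$ that belongs to the coordinates $1,\dots,k$. Applying (K) to the map $(B')^{1/2}$ gives $K_4(B,B)\ge\eta_n(\tr B')^2$. By Proposition \ref{prop:G}(c) and \eqref{v}, $\tr B'\to v$ in mean square. Thus, uniformly in $i$,
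\begin{equation}\label{lam}
\Lambda_i\ge\eta_n\{v^2+o(1)\}.
\end{equation}

\emph{Step 3: the statistic $D_n$.} Suppose all rows follow $P_n$, and let $w_j$ and $u_{jm}$ now refer to the full sample. By \eqref{der} and \eqref{P}, each of $T_n$, $\sqrt n\sum_jw_ju_{jm}^2$ and $n\sum_jw_j^4$ differs from its mean by $\Op(n^{-1/2})$. By exchangeability, the means can be computed from row $i=n$. For this row, Step 1 gives $w_n=\xi+\Op(n^{-1})$ and $u_{nm}=\tau_m^2\varepsilon_m+\Op(n^{-1})$. Moreover, $\E'\xi^2$ is a quadratic form in $B$ of norm $\prec1$, so that $\E'\xi^2-\E\xi^2\prec n^{-2}$. Now \eqref{cums} yields
\begin{equation}\label{Dn}
D_n=r_n+\Op(n^{-1/2}).
\end{equation}
Under $H_0$ the same argument applies with $r_n=0$, which proves the assertion on $D_n$.

\emph{Step 4: the three cases.} If $r_n>2n^{-1/4}$ along a subsequence, then \eqref{Dn} implies (i).

Summing the first relation in \eqref{two} over $i$ gives $\E T_n-\E_0T_n=n\Lambda+\Op(n^{-1/2})$. Hence $V_n=n^{3/2}\Lambda+\Op(1)$. If $\Lambda>n^{-5/4}$ along a subsequence, we obtain (ii).

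Otherwise, $r_n\prec n^{-1/4}$ and $0\le\Lambda_i\prec n^{-5/4}$. Fix $t$, and let $\phi_i$ be the mean of $\exp({\rm i}t\sqrt n\,T)$ when the first $i$ rows follow $P_n$ and the others are Gaussian. A Taylor expansion, \eqref{Delta} and \eqref{two} give
\[
\DD\,{\rm e}^{{\rm i}t\sqrt n\Delta}={\rm i}t\sqrt n\,\DD\Delta-\tfrac12t^2n\,\DD\Delta^2+\Op(n^{-3/2})={\rm i}t\sqrt n\,\Lambda_i+\Op(n^{-5/4}).
\]
Since $\E\exp({\rm i}t\sqrt n\,T^\flat)=\phi_{i-1}+\Op(n^{-1/2})$, it follows that
\[
\phi_i=\phi_{i-1}\exp({\rm i}t\sqrt n\,\Lambda_i)+\Op(n^{-5/4}).
\]
With $\lambda_n=\sqrt n\sum_i\Lambda_i$, we obtain $\phi_n=\phi_0\,{\rm e}^{{\rm i}t\lambda_n}+\Op(n^{-1/4})$. Theorem \ref{thm:null} and \eqref{lam} now give (iii).

By Theorem \ref{thm:null} and Step 3, the critical value of $\Psi_n$ on the scale of $V_n$ tends to $\sqrt8\,vz_\alpha$. As $T_n^*\ge T_n$ and the sequence $(P_n)$ was arbitrary, the bound on the power follows. $\Box$

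\begin{remark}\label{rem:neg}
Suppose that the left-hand side of (K) is at most $-\eta(\E\|A\Gamma\|^2)^2$ instead. Then \eqref{lam} holds for $-\Lambda_i$. The same proof gives the same power bound for the test in which $T_n^*=-T_n$ on $\{D_n\le n^{-1/4}\}$.
\end{remark}

\section{The power envelope}\label{sec:env}

From now on, norms and inner products of functions refer to $L^2$ of the standard Gaussian measure.

\begin{proposition}\label{prop:env}
Let $k/n\to\rho\in(0,1)$ and $n^{3/2}\eta_n\to\theta\in\R\setminus\{0\}$. Let $f=1+\eta_n\cH/8+f^\perp$, where $f^\perp$ is orthogonal to $1$ and $\cH$, and $\|f^\perp\|^2=o(1/n)$. Suppose that $(x_1,\dots,x_n)$ has a density $L_n$ with respect to the standard Gaussian law, and that $\E_0|L_n-f^{\otimes n}|\to0$. Then the power of each $\mathcal G_n$-measurable test $\psi_n$ of level $\alpha$ is at most $\Phi(|\theta|v/\sqrt8-z_\alpha)+o(1)$.
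\end{proposition}

\noindent{\sc Proof.} Put $f_0=1+\eta_n\cH/8$, so that $\|f_0\|^2=1+O(1/n)$. By orthogonality,
\[
\|f^{\otimes n}-f_0^{\otimes n}\|^2=\|f\|^{2n}-\|f_0\|^{2n}\to0.
\]
Since $\eta_n\cH(x_j)\prec n^{-1/2}$, an expansion of $\sum_j\log f_0(x_j)$ gives, under the Gaussian law,
\[
L_n=\exp(\theta F_n/8-\theta^2\rho^2/16)+o_\PP(1).
\]
The limit law of $L_n$ has mean one, and so $(L_n)$ is uniformly integrable. Pass to a subsequence along which $(\psi_n,V_n,F_n-V_n)\tod(\psi,V,V')$. By Theorem \ref{thm:null}, $V\sim{\rm N}(0,8v^2)$, and $V'\sim{\rm N}(0,8(\rho^2-v^2))$ is independent of $(\psi,V)$. The power $\E_0\psi_nL_n$ therefore tends to $\E[\psi\exp(\theta V/8-\theta^2v^2/16)]$. Since $0\le\psi\le1$ and $\E\psi\le\alpha$, the Neyman--Pearson lemma yields the assertion. $\Box$

\medskip
\noindent{\sc Proof of Theorem \ref{main}.} The lower bounds and the statements on attainment follow from Theorem \ref{thm:alt}. For $\gamma<1$ take $k=d$, and notice that $\Psi_n$ with Mardia weights is then affine invariant. For $\gamma\ge1$ let $\rho\uparrow1$ and use a diagonal argument; the bound $\beta_n^{\rm aff}\ge\alpha$ is trivial.

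For the upper bounds, fix a law of $\delta$ such that
\begin{equation}\label{delta}
\E\delta=0,\qquad\E\delta^2=\eta_n,\qquad|\delta|\le n^{-7/10},
\end{equation}
for example $\delta=\pm\sqrt{\eta_n}$. Let $\cP$ be the class of the mixtures \eqref{mix}, with $\mu$ and $\mathcal C$ arbitrary. These laws satisfy (K). Their standardized marginals are mixtures of the laws ${\rm N}(0,(1+\delta){\rm I})$. In dimension at most $n$, the $\chi^2$-divergence between any two of these components is $O(n^{-2/5})$. By the Cauchy--Schwarz inequality, the variance of a function under the mixture is at most $1+o(1)$ times its average variance under the components. Hence (R) holds, and $\cP\subset\cP_n(\eta_n)$ for large $n$.

Let $k=\min(d,n-1)$, and let $f$ be the density of the standardized $k$-dimensional mixture with respect to ${\rm N}_k(0,{\rm I}_k)$. With an independent copy $\delta'$ of $\delta$, Gaussian integration gives
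\[
\langle f,\cH\rangle=k(k+2)\eta_n,\qquad\|f\|^2=\E(1-\delta\delta')^{-k/2}=1+\frac{k(k+2)}8\eta_n^2+O(n^{-6/5}).
\]
So $f$ has the form required in Proposition \ref{prop:env}.

By Theorem \ref{thm:red}, applied to $\cP$, it suffices to consider tests based on $x_1,\dots,x_n$ that are invariant under the triangular group. Fix $\epsilon>0$. Such a test is also an invariant test for a sample of size $n'=\lceil(1+\epsilon)n\rceil$, and $k/n'\to g/(1+\epsilon)<1$. Proposition \ref{prop:env} for this sample size gives
\[
\limsup_{n\to\infty}\beta_n\le\Phi\Big(\frac{(1+\epsilon)^{3/2}\,\theta}{\sqrt8}\,v_{\rm S}\Big(\frac g{1+\epsilon}\Big)-z_\alpha\Big),
\]
and we let $\epsilon\downarrow0$.

If $d<n-1$, an affine invariant test is a function of $QQ^\top$, and the same argument applies with $v_{\rm M}$. If $d\ge n-1$, any two affinely independent samples are related by a bounded invertible affine map. An invariant test is then almost surely constant, and its power is at most $\alpha$. $\Box$

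\begin{remark}
The proof shows that each family of mixtures satisfying \eqref{delta} is least favourable. A Student process has $1+\delta=(\nu-2)/\chi^2_\nu$ and $\E\delta^2=2/(\nu-4)$. Let $d=\infty$ and $n^{3/2}/\nu\to c\in(0,\infty)$. Truncating $\delta$ on an event of probability $o(1/n)$ and rescaling leads to \eqref{delta} with $\theta=2c$. The minimax power against Student processes thus tends to $\Phi(c/\sqrt{18}-z_\alpha)$.

The statistic of \cite{HJ21} does not react to the alternatives \eqref{delta}. Indeed, for fixed $\mathcal C$, multiplying the centred Gaussian observations by $(1+\delta_j)^{1/2}$ changes its underlying empirical process at $f\in\HH$ by $O_\PP(n^{-1/5})\|f\|$. Its limit law is therefore the same as under $H_0$.
\end{remark}

\section{Alternatives with independent components}\label{sec:ic}

The least favourable laws above approach $H_0$. We now show that an unknown linear mixing hides a \emph{fixed} non-normal component law equally well. Let $Z_1,Z_2,\dots$ be iid standardized random variables with a bounded density, a finite Poincar\'e constant and $\kappa=\E Z_1^4-3\ne0$. Examples are the uniform law and the standardized half-normal and Laplace laws, the latter two being used in the simulations of \cite{HJ21}. Let $\mathcal I_d$ be the class of laws of $\mu+A(Z_1,\dots,Z_d)^\top$, with $\mu\in\R^d$ and $A$ invertible. For $\beta\in(\alpha,1)$, let $n^*(d)$ be the least sample size for which some test of level $\alpha$ has power at least $\beta$ throughout $\mathcal I_d$.

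\begin{theorem}\label{thm:ic}
As $d\to\infty$,
\[
n^*(d)\sim\Big(\frac{\sqrt{72}\,\{z_\alpha+\Phi^{-1}(\beta)\}\,d}{|\kappa|}\Big)^{2/3}.
\]
\end{theorem}

\noindent{\sc Proof.} The minimax power increases with $n$. It thus suffices to show that it tends to $\Phi(\theta/\sqrt{72}-z_\alpha)$ if $|\kappa|n^{3/2}/d\to\theta\in(0,\infty)$.

The Poincar\'e inequality passes to products and to orthogonal projections. If the density of $Z_1$ is bounded by $c$, that of each standardized linear combination of the $Z_l$ is bounded by $\sqrt2\,c$, see \cite{RV15}. Hence (R) holds. The lower bound on the power now follows from Theorem \ref{thm:alt} or Remark \ref{rem:neg}, with $\eta_n=|\kappa|/d$ and $\rho\uparrow1$.

For the upper bound, put $k=n-1$ and $n'=\lceil(1+\epsilon)n\rceil$. As in Section \ref{sec:env}, it suffices to consider triangular invariant tests based on the first $k$ coordinates of $n'$ observations. We construct a prior on $\mathcal I_d$ to which Proposition \ref{prop:env} applies.

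\emph{Step 1: the prior.} Let $p=\lfloor d/(2k)\rfloor$, which is of order $\sqrt n$. From disjoint blocks of components, form iid copies $W_1,\dots,W_k$ of
\[
(Z_1-Z_2+\dots+Z_{2p-1}-Z_{2p})/\sqrt{2p}.
\]
For each $O\in SO(k)$, the vector $O^\top W$ consists of the first $k$ coordinates of an orthogonal image of $(Z_1,\dots,Z_d)^\top$. We give $O$ the uniform distribution.

For iid summands with a bounded density and twelve moments, the Edgeworth expansion of the density of the standardized sum of $p$ terms has error $o(p^{-5})/(1+|x|^{12})$, uniformly in $x$ \cite[Chapter VII, Theorem 17]{Pe75}. So the density of $W_1$ relative to ${\rm N}(0,1)$ is $1+b$, up to an error $o(p^{-5})$ in $L^1$. By symmetry, $b$ is a combination of a fixed number of Hermite polynomials ${\rm He}_4,{\rm He}_6,\dots$ of even degree. The coefficients are $O(1/p)$, and that of ${\rm He}_4$ is $\kappa/(48p)$. Let $f(x)=\prod_{l\le k}\{1+b(x^{(l)})\}$, a function that need not be positive. Since $\|b\|^2=O(1/n)$, we have $\|f\|=O(1)$. Since $n'kp^{-5}\to0$, the likelihood ratio of the sample under the prior is within $o(1)$ in $L^1$ of
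\[
\widetilde L=\E_O(f\circ O)^{\otimes n'}.
\]

\emph{Step 2: only the radii matter.} Let $\overline f=\E_O(f\circ O)$ and $\chi(O)=\langle f,f\circ O\rangle$. Then $\E\chi=\|\overline f\|^2$ and
\begin{equation}\label{second}
\|\widetilde L-\overline f^{\,\otimes n'}\|^2=\E\chi^{n'}-(\E\chi)^{n'} .
\end{equation}
The function $f$ is invariant under signed permutations of the coordinates. It therefore has no spherical harmonic components of degree 1, 2 or 3. The harmonic spaces of higher degree have dimension at least $k^4/C$, and Schur's orthogonality relations give $\V\chi\le C\|f\|^4/k^4$.

Next, the functions $(x^{(l)}\partial_{l'}-x^{(l')}\partial_l)f$, $l<l'$, are mutually orthogonal by parity, and each has squared norm $O(1/n)$. Hence $\chi$ has Lipschitz constant $O(n^{-1/2})$. The logarithmic Sobolev inequality on $SO(k)$ \cite[Chapter 5]{Me19} yields
\[
\E\exp\{t(\chi-\E\chi)\}\le\exp(Ct^2/n^2),\qquad t\in\R.
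\]
Thus $n'(\chi-\E\chi)$ tends to zero in mean square and has bounded exponential moments of each order. Step 3 will show that $\E\chi=1+O(1/n)$. Since $|\chi|^{n'}\le\exp(n'|\chi-1|)$, the expression \eqref{second} then tends to zero by uniform integrability.

\emph{Step 3: the radial part.} The function $\overline f$ is the projection of $f$ onto the span of the orthogonal radial polynomials
\[
\cH_j(x)=\sum_{\nu_1+\dots+\nu_k=j}\frac{j!}{\nu_1!\cdots\nu_k!}\prod_l{\rm He}_{2\nu_l}(x^{(l)}),\qquad j\ge0,
\]
and $\cH_2=\cH$. The share of the multi-index $\nu$ in $\|\cH_j\|^2$ is proportional to $\prod_l\binom{2\nu_l}{\nu_l}$. This is the law of the colour counts after $j$ draws from a P\'olya urn with $k$ colours, each of initial weight $1/2$. Given the past, draw number $t+1$ repeats an earlier colour with probability at most $3t/k$.

Write $f=1+\sum_{r\ge1}f_r$, where $f_r$ collects the products of exactly $r$ factors $b$. Then $\|f_r\|^2\le C^r/r!$. Each multi-index occurring in $f_r$ has exactly $r$ non-zero entries, all of which are at least 2. Unless $(r,j)=(1,2)$, we thus have $j\ge r+2$, and there are at least two repetitions among the first $r+2$ draws. This event has probability at most $Cr^4/k^2$. By the Cauchy--Schwarz inequality in each degree, the projection of all these terms has norm at most $\sum_rCr^2\|f_r\|/k=O(1/n)$. It is orthogonal to $1$ and $\cH$.

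The remaining term is $\kappa(48p)^{-1}\sum_l{\rm He}_4(x^{(l)})$. Since $\langle{\rm He}_4(x^{(l)}),\cH\rangle=24$, its projection is $\eta\cH/8$ with
\[
\eta=\frac{\kappa}{2p(k+2)}\sim\frac\kappa d .
\]
Hence Proposition \ref{prop:env} applies to $\overline f$ and the sample size $n'$. It bounds the average power under the prior, and letting $\epsilon\downarrow0$ completes the proof. $\Box$

\section{Concluding remarks}\label{sec:concl}

Triangular invariance yields distribution-free tests for Gaussianity in every dimension without loss of minimax power. Affine invariance, in contrast, loses power as soon as the dimension is a positive fraction of the sample size. In infinite dimension the optimal test uses a number of coordinates proportional to $n$, however small their variances are. This is the source of the rate $n^{-3/2}$, and it presupposes that these coordinates are recorded accurately.

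The optimality proved here concerns alternatives that satisfy (K) and (R), and $\Psi_n$ is not claimed to be an omnibus test. One may reject in addition if the unscaled statistic of \cite{HJ21}, with a non-degenerate Gaussian weight measure, exceeds $n^{-1/2}$. By the limit theorems of that paper, this retains the asymptotic level at each Gaussian law and adds consistency against each fixed square integrable alternative. We have not studied finite-sample power, and the threshold $n^{-1/4}$ for $D_n$ was chosen for asymptotic reasons only. The minimax sample size for independent components with $\kappa=0$ remains open.

\end{document}
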